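# Automorphism groups of simple dimension groups and the matrix types of rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braun proved that every subgroup of $\mathbb Q_+^\times$ is the automorphism group of a dimension group, acting on the order unit by multiplication. We determine all pairs consisting of a group and a rational character that occur in this way, and we realize each pair by a simple dimension group. For countable subgroups of $\mathbb R_+^\times$ we can also prescribe the state space. Hence every such subgroup is the fundamental group of a simple AF algebra with unique trace, which answers a question of Nawata and Watatani. Finally, we determine all pairs (basis type, matrix type) of arbitrary rings.

## 1. Introduction

### Conventions

Write $\mathbb N=\{1,2,\dots\}$ and $G_{\mathbb Q}=\mathbb Q\otimes G$. The *basis type* and *matrix type* of a nonzero unital ring $R$ are the equivalence relations on $\mathbb N$ given by
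$$\operatorname{bt}(R)=\{(n,m):R^n\cong R^m\},\qquad \operatorname{mt}(R)=\{(n,m):M_n(R)\cong M_m(R)\}.$$

A *dimension group* $(D,u)$ is a direct limit of a sequence of coordinatewise ordered groups $\mathbb Z^n$ under positive maps, together with an order unit $u$. It is *simple* if every nonzero positive element is an order unit. A *state* is a positive homomorphism $D\to\mathbb R$ sending $u$ to $1$.

This is the standard definition, the one that corresponds to ultramatricial algebras. The wording in [Br] asks for subgroups $\mathbb Z^n$ with the induced order. Read literally, that is a narrower class, containing no simple group of rank above one.

Let $\operatorname{Aut}(D)$ be the group of all order automorphisms of $D$, not necessarily fixing $u$. It carries the topology of pointwise convergence on the discrete set $D$. Put
$$H(D,u)=\{q\in\mathbb Q_+^\times:\ \Phi u=qu\text{ in }D_{\mathbb Q}\text{ for some }\Phi\in\operatorname{Aut}(D)\}.$$

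By Elliott's theorem [El], dimension groups classify unital AF C\*-algebras, and also unital ultramatricial algebras over any given field. Simple algebras correspond to simple groups, and tracial states of an AF algebra correspond to states. If $A$ corresponds to $(D,u)$, then $M_n(A)\cong M_m(A)$ if and only if $n/m\in H(D,u)$. We then write $H(A)=H(D,u)$.

For a simple unital C\*-algebra $A$ with unique tracial state $\tau$, the *fundamental group* [NW1] is
$$\mathcal F(A)=\{(\tau\otimes\operatorname{Tr})(p):\ p\in M_n(A)\text{ a projection},\ pM_n(A)p\cong A\}.$$

### Previous results

* Braun [Br, Theorem 1.1] proved that for each $H\le\mathbb Q_+^\times$ there is a dimension group with $\operatorname{Aut}(D)\cong H$, where $h$ sends $u$ to $hu$. His groups are not simple. He deduced that the matrix types of ultramatricial algebras are exactly the *cancellative* congruences on $(\mathbb N,\cdot)$.
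* Nawata and Watatani [NW1] realized the positive unit group of any countable subring of $\mathbb R$ as the fundamental group of a simple AF algebra with unique trace. Matui and Katsura did the same for groups generated by one prime power (see [NW2]). In [NW2] every countable subgroup of $\mathbb R_+^\times$ is realized by a separable *non-nuclear* algebra. Whether nuclear algebras suffice is asked in [NW2, Remark 3.7].
* Leavitt [Le] showed that every congruence on $(\mathbb N,+)$ is a basis type. The matrix types of the Leavitt algebras $L(1,n)$ and of purely infinite simple Leavitt path algebras were computed in [AAP] and [AS]. Braun [Br, §1.2.2] suggested that $\operatorname{bt}(R)\subseteq\operatorname{mt}(R)$ is the only relation between the two types.

### New results

**Theorem A.** *Let $\Gamma$ be a topological group and $\chi:\Gamma\to\mathbb Q_+^\times$ a homomorphism. The following are equivalent.*

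1. *There are a dimension group $(D,u)$ and an isomorphism of topological groups $\Gamma\cong\operatorname{Aut}(D)$ under which $gu=\chi(g)u$ for all $g\in\Gamma$.*
2. *The same holds with $D$ simple.*
3. *$\Gamma$ is topologically isomorphic to a closed subgroup of $\operatorname{Sym}(\mathbb N)$, and $\ker\chi$ is open.*

In particular, every countable discrete group occurs with every character. Braun treated the case where $\chi$ is injective, without simplicity.

For the next theorem, call $(F,H)$ *admissible* if $F\le\mathbb R_+^\times$ is countable, $H\le F\cap\mathbb Q$, and at least one of the following holds:

* (I) $H=F\cap\mathbb Q$;
* (II) some prime divides no numerator or denominator of any element of $H$ in lowest terms.

**Theorem B.** *Let $(F,H)$ be admissible and let $\Delta$ be a nonempty metrizable Choquet simplex. There are $2^{\aleph_0}$ pairwise non-order-isomorphic simple dimension groups $(D,u)$ with the following properties. The state space is $\Delta$, and $H(D,u)=H$. There is an isomorphism $f\mapsto\Phi_f$ of $F$ onto $\operatorname{Aut}(D)$ such that $\omega\circ\Phi_f=f\omega$ for every state $\omega$, and $\Phi_hu=hu$ for $h\in H$.*

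Taking $F=H\le\mathbb Q_+^\times$ shows that all of Braun's matrix types are realized by *simple* ultramatricial algebras over any field.

**Corollary C.** *The pairs $(\mathcal F(A),H(A))$, for $A$ a simple unital AF algebra with unique trace, are exactly the admissible pairs. In particular, every countable subgroup of $\mathbb R_+^\times$ is the fundamental group of $2^{\aleph_0}$ pairwise Morita inequivalent such algebras.*

AF algebras are nuclear, so this answers the question of Nawata and Watatani.

**Theorem D.** *Let $\beta,\mu$ be equivalence relations on $\mathbb N$. There is a ring $R$ with $\operatorname{bt}(R)=\beta$ and $\operatorname{mt}(R)=\mu$ if and only if the following hold for all $a,b,c,n,m\in\mathbb N$:*

* *(i) $a\mathrel\beta b$ implies $(a+c)\mathrel\beta(b+c)$;*
* *(ii) $a\mathrel\mu b$ implies $ac\mathrel\mu bc$;*
* *(iii) $\beta\subseteq\mu$;*
* *(iv) if $n\mathrel\mu m$, then $an\mathrel\beta bn\iff am\mathrel\beta bm$.*

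*The ring can be chosen to be an algebra over any given field. It can also be chosen to be $\operatorname{End}(G)$ for a countable torsion-free abelian group $G$, so that*
$$G^n\cong G^m\iff n\mathrel\beta m,\qquad \operatorname{End}(G^n)\cong\operatorname{End}(G^m)\iff n\mathrel\mu m.$$

Taking $\beta$ to be equality shows that the matrix types of rings are *all* the congruences on $(\mathbb N,\cdot)$. This removes the cancellation hypothesis from [Br, Corollary 1.3].

Theorem D also settles Braun's suggestion: the elementary condition (iv) must be added, and nothing else. It is not redundant, since it fails when $\beta$ is congruence modulo $2$ and $\mu=\mathbb N\times\mathbb N$.

The idea of adding one of Corner's groups to a divisible group is Braun's. We order such sums differently, and use real scalars to control their automorphisms. Theorem D uses Bergman's universal constructions [Be] in the form given by Ara and Goodearl [AG].

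## 2. Three lemmas

Let $\Delta$ be a nonempty metrizable Choquet simplex. Let $V=\operatorname{Aff}(\Delta)$ be the space of continuous affine real functions, with the pointwise order and the supremum norm. The first lemma is the standard construction of simple dimension groups; see [EHS] and [Go, Chapter 14].

**Lemma 1.** *Let $D$ be a countable torsion-free abelian group, $\rho:D\to V$ a homomorphism with dense image, and $u\in D$ an element with $\rho(u)=\mathbf 1$. Put*
$$D^+=\{0\}\cup\{d:\rho(d)\text{ is strictly positive on }\Delta\}.$$
*Then $(D,u)$ is a simple dimension group with state space $\Delta$. A group automorphism $\Phi$ of $D$ lies in $\operatorname{Aut}(D)$ if and only if $\rho\Phi=T\rho$ for some real-linear order automorphism $T$ of $V$.*

*Proof.* The group is unperforated, and each nonzero positive element is an order unit. It has Riesz interpolation because $V$ has interpolation for strict inequalities and $\rho(D)$ is dense. So it is a dimension group by the Effros–Handelman–Shen theorem. We have
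$$\|\rho(d)\|=\inf\{m/n:\ m,n\in\mathbb N,\ -mu\le nd\le mu\}.$$
Hence each state of $D$ comes from a state of $V$, that is, from a point of $\Delta$.

Let $\Phi\in\operatorname{Aut}(D)$, and choose $c\in\mathbb N$ with $\Phi u\le cu$. The formula gives $\|\rho(\Phi d)\|\le c\|\rho(d)\|$. So $\Phi$ induces a continuous additive, hence real-linear, map $T:V\to V$. It is positive because $\rho(D^+)$ is dense in $V^+$. The same argument for $\Phi^{-1}$ gives a positive inverse.

Conversely, a linear order automorphism of $V$ permutes the order units of $V$, and these are the strictly positive functions. ∎

The second lemma is a version of Corner's theorem [Co], proved by his method. Here $\mathbb Z_{(p)}\subset\mathbb Q$ is the localization at the prime $p$, and $\mathbb Z_p$ is the ring of $p$-adic integers.

**Lemma 2.** *Let $R$ be a countable nonzero ring with free additive group. Let $N$ be a countable left $R$-module, possibly zero, whose additive group is a direct sum of copies of $\mathbb Z_{(p)}$. There is a countable $R$-module $G\supseteq N$, reduced and torsion-free as an abelian group, such that:*

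* *$\operatorname{End}_{\mathbb Z}(G)=R$;*
* *$G_{\mathbb Q}$ is the direct sum of $N_{\mathbb Q}$ and a free $R_{\mathbb Q}$-module with an infinite basis contained in $G$.*

*Proof.* Let $B=N\oplus Re$, with $Re$ free of rank one, and let $\tilde B=\mathbb Z_p\otimes B\supseteq B$. This is a free $\mathbb Z_p$-module, so $\bigcap_np^n\tilde B=0$. Also $\tilde B=B+p^n\tilde B$ for all $n$.

Choose elements $\xi_b,\eta_b\in\mathbb Z_p$, for $b\in B$, algebraically independent over $\mathbb Q$. In $\mathbb Q_p\otimes_{\mathbb Q}B_{\mathbb Q}$ we may compare coefficients of monomials in these elements. Put
$$z_b=\xi_be+\eta_bb,\qquad G_0=B+\sum_{b\in B}Rz_b,\qquad G=\tilde B\cap G_0[1/p].$$
Comparing coefficients of the $\xi_b$ shows that $G_0$ is the direct sum of $N$ and the free module on $e$ and the $z_b$. This proves everything except that each endomorphism of $G$ comes from $R$.

If $y\in\tilde B$ and $p^ny\in G$, then $y\in G$. Hence $G=B+p^nG$ for all $n$, and an additive map $G\to\tilde B$ is determined by its restriction to $B$.

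Let $\phi\in\operatorname{End}_{\mathbb Z}(G)$. It agrees on $G$ with the $\mathbb Z_p$-linear extension of $\phi|_B$, so
$$\phi(z_b)=\xi_b\phi(e)+\eta_b\phi(b).\tag{1}$$
Fix $b$, and write
$$\phi(e)=e'+\sum_cr_cz_c,\qquad\phi(b)=b'+\sum_cs_cz_c,\qquad\phi(z_b)=b''+\sum_ct_cz_c,$$
with $e',b',b''\in B[1/p]$ and coefficients in $R[1/p]$.

In (1), the coefficient of $\xi_b\xi_c$ gives $r_c=0$ for every $c$. The coefficient of $\eta_b\xi_c$ then gives $s_c=0$. Finally, the coefficients of $\xi_b$ and $\eta_b$ give
$$\phi(e)=t_be,\qquad\phi(b)=t_bb.$$
The first equation shows that $t=t_b$ does not depend on $b$. Since $te\in\tilde B$ and $R$ is additively free, $t\in R$. So $\phi$ is multiplication by $t$ on $B$, and hence on $G$. ∎

For $F\le\mathbb R_+^\times$, write $[f]$ for the element of the group ring $\mathbb ZF$ corresponding to $f\in F$. Since $F$ is totally ordered, comparing highest and lowest terms shows that the units of $\mathbb ZF$ are the elements $\pm[f]$.

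**Lemma 3.** *Let $F\le\mathbb R_+^\times$ be countable, and let $G$ be given by Lemma 2 for $R=\mathbb ZF$ and $N=0$. Let $E,U\subseteq V$ be countable $\mathbb Q$-subspaces with $E$ dense, $\mathbf 1\in E$ and $E\cap U=0$. Suppose that $U$ is given a $\mathbb ZF$-module structure. Then there is a surjective $\mathbb ZF$-linear map $\sigma:G\to U$.*

*Order $D=E\oplus G$ as in Lemma 1, using $\rho(e,a)=e+\sigma(a)$ and $u=(\mathbf 1,0)$. Let $\Phi\in\operatorname{Aut}(D)$ induce $T$ on $V$. Then $TE=E$. If moreover $TU\subseteq U$, there is $r=\pm[f]$ such that $\Phi(e,a)=(Te,ra)$ and $T|_U$ is the action of $r$.*

*Proof.* To obtain $\sigma$, map the free basis in Lemma 2 onto $U$.

The subgroup $E\oplus0$ is the largest divisible subgroup of $D$, so $\Phi$ maps it onto itself. Applying $\rho$ gives $\Phi(e,0)=(Te,0)$ and $TE=E$. The automorphism induced on $D/E\cong G$ is a unit $r=\pm[f]$ of $\mathbb ZF$. Write $\Phi(0,a)=(\phi(a),ra)$. Applying $\rho$ gives
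$$\phi(a)=T\sigma(a)-r\sigma(a).$$
If $TU\subseteq U$, this element lies in $E\cap U=0$. Both remaining claims follow, since $\sigma$ is onto. ∎

## 3. Proof of Theorem A

Clearly (2) implies (1). If (1) holds, then $\operatorname{Aut}(D)$ is closed in $\operatorname{Sym}(D)$ and $\ker\chi$ is the stabilizer of $u$, so (3) holds. Assume (3), and put $H=\chi(\Gamma)$.

### Construction

Represent $\Gamma$ as a closed subgroup of $\operatorname{Sym}(\mathbb N)$. Adjoin an orbit $O_0=\{y_h:h\in H\}$ with $gy_h=y_{\chi(g)h}$, and let $Y=\mathbb N\sqcup O_0$. The action on $O_0$ is continuous because $\ker\chi$ is open. So $\Gamma$, with its given topology, is a closed subgroup of $\operatorname{Sym}(Y)$.

Let $X=\bigsqcup_{n\ge1}Y^n$, with the diagonal action, and identify $Y$ with $Y^1$. Let $V$ be the space of continuous real functions on the one-point compactification of the discrete set $X$. Then $V=\operatorname{Aff}(\Delta)$, where $\Delta$ is the simplex of probability measures on that compactification. The group $\Gamma$ acts on $V$ by the linear order automorphisms
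$$(\pi(g)v)(x)=\chi(g)\,v(g^{-1}x).$$

Let $\delta_x$ be the indicator function of $x\in X$. Let $V_0$ be the $\mathbb Q$-span of $\mathbf 1$ and all the $\delta_x$; it is dense in $V$. Consider the following countable family $(W_j)_{j\in J}$ of $\pi(\Gamma)$-invariant subspaces of $V_0$:

* $W_O=\operatorname{span}_{\mathbb Q}\{\delta_x:x\in O\}$, for each $\Gamma$-orbit $O\subseteq X$;
* $W_{n,i}=\operatorname{span}_{\mathbb Q}\{\delta_x+\delta_{x_i}:x=(x_1,\dots,x_n)\in Y^n\}$, for $n\ge2$ and $1\le i\le n$.

An element of $W_{n,i}$ is determined by its restriction to $Y^n$. In particular, $W_{n,i}$ contains no $\delta_x$ with $x\in X$.

Choose real numbers $t$ and $t_j$, for $j\in J$, algebraically independent over $\mathbb Q$. Evaluation at points of $X$ shows that the sum of $V_0$, $tV_0$ and all the $t_jV_0$ is direct. Put
$$E=V_0\oplus\bigoplus_{j\in J}t_jW_j,\qquad U=tW_{O_0}.$$
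Make $U$ a $\mathbb ZH$-module by $[h](t\delta_{y_k})=ht\,\delta_{y_{hk}}$. Then $\pi(g)$ acts on $U$ as $[\chi(g)]$.

Let $D=E\oplus G$ be the simple dimension group of Lemma 3, with $F=H$. Define
$$g(e,a)=(\pi(g)e,[\chi(g)]a).$$
Then $\rho\circ g=\pi(g)\circ\rho$, so $\Gamma$ acts by order automorphisms. Also $gu=\chi(g)u$.

The stabilizer of any element of $D$ contains the intersection of $\ker\chi$ with the pointwise stabilizer of a finite subset of $Y$, so it is open. Conversely, an element of $\Gamma$ fixing $(\delta_y,0)$ fixes $y$. Hence $\Gamma\to\operatorname{Aut}(D)$ is an embedding of topological groups.

### Surjectivity

Let $\Phi\in\operatorname{Aut}(D)$ induce $T$ on $V$. By Lemma 3, $TE=E$.

*Step 1: $T$ permutes the rays through the $\delta_x$.* Every nonzero $v\in V^+$ dominates a positive multiple of some $\delta_x$. So the extreme rays of $V^+$ are exactly the rays through the $\delta_x$. Therefore
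$$T\delta_x=w_x\delta_{s(x)}$$
for a permutation $s$ of $X$ and real numbers $w_x>0$.

*Step 2: $s$ preserves each orbit, and each $w_x$ is rational.* Let $x$ lie in the orbit $O$. Suppose $\lambda\delta_x=v_0+\sum_jt_jv_j$, with $v_0\in V_0$ and $v_j\in W_j$. Evaluating at the points other than $x$ shows that $v_0$ and all the $v_j$ are multiples of $\delta_x$. Hence
$$\{\lambda\in\mathbb R:\lambda\delta_x\in E\}=\mathbb Q+\mathbb Qt_O.$$
If $O'$ is the orbit of $s(x)$, then $TE=E$ gives
$$w_x(\mathbb Q+\mathbb Qt_O)=\mathbb Q+\mathbb Qt_{O'}.$$
So $w_x=a+bt_{O'}$ with $a,b\in\mathbb Q$, and $(a+bt_{O'})t_O\in\mathbb Q+\mathbb Qt_{O'}$. Algebraic independence forces $b=0$ and then $O=O'$.

*Step 3: $s$ comes from $\Gamma$, and $w_x$ is constant.* By Step 2, $TW_j\subseteq V_0$. Since $T$ is real-linear,
$$t_jTW_j=T(t_jW_j)\subseteq E\cap t_jV_0=t_jW_j.$$
So $TW_j\subseteq W_j$. For $x\in Y^n$ with $n\ge2$, this gives
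$$w_x\delta_{s(x)}+w_{x_i}\delta_{s(x_i)}\in W_{n,i}.$$
Here $s(x)\in Y^n$ and $s(x_i)\in Y$, so this element equals $w_x(\delta_{s(x)}+\delta_{s(x)_i})$. Thus
$$s(x)_i=s(x_i),\qquad w_x=w_{x_i}.$$
Taking $n=2$ shows that the weights are constant on $Y$. They therefore have a constant value $w$ on $X$.

Moreover, $s$ is the diagonal extension of $s|_Y$, and it maps each tuple into its own $\Gamma$-orbit. So on each finite subset of $Y$ it agrees with some element of $\Gamma$. Since $\Gamma$ is closed, $s$ is given by an element $g\in\Gamma$.

*Step 4: $\Phi=g$.* Replace $\Phi$ by $g^{-1}\Phi$, so that $T\delta_x=w\delta_x$ for all $x$, with a new constant $w>0$. For $v\in V^+$ we have $v(x)=\max\{c:c\delta_x\le v\}$. Hence $T=w\cdot\mathrm{id}$.

In particular $TU\subseteq U$. By Lemma 3, $\Phi(e,a)=(we,\pm[h]a)$, where $\pm[h]$ acts on $U$ as the scalar $w$. Applying this to $t\delta_{y_1}$ gives
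$$\pm h\,\delta_{y_h}=w\,\delta_{y_1}.$$
So $h=1$, the sign is positive, and $w=1$. Thus $\Phi$ is the identity. ∎

**Remark.** One cannot require a unique state in Theorem A. Let $D$ be simple with unique state $\tau$, and let $g\in\operatorname{Aut}(D)$ have order $5$. Then $g+g^4-1$ preserves $\tau$ and has inverse $g^2+g^3-1$, so it is an order automorphism. On $\mathbb C\otimes D$ it has an eigenvalue $\zeta+\zeta^{-1}-1$, with $\zeta$ a primitive fifth root of unity. This number is real and different from $\pm1$, so $\operatorname{Aut}(D)$ is infinite. Thus $\mathbb Z/5$ does not occur.

## 4. Proofs of Theorem B and Corollary C

*Proof of Theorem B.* Let $V=\operatorname{Aff}(\Delta)$, made into a $\mathbb ZF$-module by $[f]v=fv$. Both constructions below depend on a real parameter $t>0$.

*Case (I).* Let $E\subseteq V$ be a countable dense subspace over the subfield $\mathbb Q(F)\subseteq\mathbb R$, with $\mathbf 1\in E$. For all but countably many $t>0$ we have $E\cap tE=0$. For such a $t$, apply Lemma 3 with $U=tE$ to obtain $D=E\oplus G$. Put
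$$\Phi_f(e,a)=(fe,[f]a).$$
Then $\rho\Phi_f=f\rho$, so $\Phi_f$ is an order automorphism that multiplies every state by $f$.

Let $\Phi\in\operatorname{Aut}(D)$ induce $T$. Since $TE=E$ and $T$ is real-linear, $TU=U$. By Lemma 3, $\Phi(e,a)=(Te,\pm[f]a)$ for some $f\in F$, and $T$ is multiplication by $\pm f$ on $tE$. By linearity it is the same multiplication on $E$. Positivity fixes the sign, so $\Phi=\Phi_f$.

Finally, $\Phi_fu=(f\mathbf 1,0)$ is a rational multiple of $u$ exactly when $f\in F\cap\mathbb Q=H$, and it then equals $fu$.

*Case (II).* Choose a prime $p$ with $H\subseteq\mathbb Z_{(p)}^\times$. Let $[h]$ act on $\mathbb Z_{(p)}$ by multiplication by $h$, and put
$$N=\mathbb ZF\otimes_{\mathbb ZH}\mathbb Z_{(p)},\qquad u=[1]\otimes1.$$
Additively, $N$ is a direct sum of copies of $\mathbb Z_{(p)}$ indexed by $F/H$. So $[f]u$ is a rational multiple of $u$ exactly when $f\in H$, and it then equals $fu$.

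Let $D\supseteq N$ be the module given by Lemma 2 for $R=\mathbb ZF$. Define a $\mathbb ZF$-linear map $\rho:D\to V$ as follows. On $N$, set $\rho([f]\otimes c)=fc\mathbf 1$. Send the free basis in Lemma 2 onto a countable dense subset of $V$ containing $t\mathbf 1$. Order $D$ by Lemma 1.

The group automorphisms of $D$ are the $\pm[f]$, and $\rho\circ(\pm[f])=\pm f\rho$. So the order automorphisms are exactly the maps $\Phi_f=[f]$, and these have the required properties.

*Counting.* We argue as in [NW2, Theorem 3.4]. Let $\Lambda(D)$ be the set of $\lambda\in\mathbb R$ for which there are nonzero $a,b\in D^+$ with $\omega(a)=\lambda\omega(b)$ for every positive homomorphism $\omega:D\to\mathbb R$. This set is countable and invariant under order isomorphism. In both cases $t\mathbf 1\in\rho(D)$, so $t\in\Lambda(D)$. There are $2^{\aleph_0}$ allowed values of $t$, and hence $2^{\aleph_0}$ isomorphism classes. ∎

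*Proof of Corollary C.* Let $A$ be a simple unital AF algebra with unique trace, $(D,u)$ its dimension group, and $\tau$ the unique state. A nonzero corner $pM_n(A)p$ has dimension group $(D,[p])$. So Elliott's theorem gives
$$\mathcal F(A)=\{\tau(\Phi u):\Phi\in\operatorname{Aut}(D)\}.$$
Theorem B, with $\Delta$ a point, therefore realizes every admissible pair. It does so by $2^{\aleph_0}$ Morita inequivalent algebras, since the ordered group $K_0$ is a Morita invariant.

Conversely, put $F=\mathcal F(A)$ and $H=H(A)$. The formula shows that $F$ is countable and $H\le F\cap\mathbb Q$. Suppose that (II) fails. We prove (I).

The additive span of $H$ is a subring of $\mathbb Q$. It contains $1/p$ for every prime $p$, so it is $\mathbb Q$. Since $hu\in D$ for all $h\in H$, we get $\mathbb Qu\subseteq D$.

Let $q=\tau(\Phi u)\in F\cap\mathbb Q$, and put $z=\Phi(q^{-1}u)-u$. Then $\mathbb Qz\subseteq D$ and $\tau(z)=0$. Choose a $\mathbb Q$-linear map $\ell:\mathbb R\to\mathbb Q$ with $\ell(1)=1$, and define
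$$\Psi(d)=d+\ell(\tau(d))\,z.$$
This map preserves $\tau$ and has inverse $d\mapsto d-\ell(\tau(d))z$. In a simple dimension group with unique state, a nonzero element $d$ is positive exactly when $\tau(d)>0$ [EHS]. So $\Psi\in\operatorname{Aut}(D)$.

Now $\Psi(qu)=qu+qz=\Phi u$. Hence $\Psi^{-1}\Phi u=qu$, and $q\in H$. ∎

## 5. Proof of Theorem D

Conditions (i)–(iii) are clearly necessary. Condition (iv) is necessary because
$$\operatorname{bt}(M_n(R))=\{(a,b):(an,bn)\in\operatorname{bt}(R)\},$$
and isomorphic rings have the same basis type.

Assume (i)–(iv). If $\mu$ is equality, then so is $\beta$, and the given field or $\mathbb Z$ will do. So assume that
$$S=\{(n,m):n\mathrel\mu m,\ n<m\}$$
is nonempty.

By (i) and the classification of cyclic semigroups, $\beta$ is either equality or one of the relations $\beta_{k,d}$, with $k,d\in\mathbb N$. Here distinct $a,b$ are $\beta_{k,d}$-related exactly when $a,b\ge k$ and $d\mid a-b$. If $\beta$ is equality, put $k=\infty$ and $d=0$.

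For finite $k$, the relation $\{(a,b):an\mathrel\beta bn\}$ is $\beta_{\lceil k/n\rceil,\,d/\gcd(n,d)}$. So (iv) gives, for $n\mathrel\mu m$ and $j\in\mathbb Z$,
$$jn<k\iff jm<k,\qquad d\mid jn\iff d\mid jm.\tag{2}$$
This also holds trivially when $k=\infty$.

### 5.1. A monoid on a tree

Let $\mathbb F$ be the free group on $S$. Its Cayley graph, with an edge joining $v$ to $vs$ for each $v\in\mathbb F$ and $s\in S$, is a tree.

Let $\mathcal M$ be the commutative monoid with generators $p_v,q_v$, for $v\in\mathbb F$, and the following relations, in which $e_v$ abbreviates $p_v+q_v$:

* (R1) $ne_v=me_{vs}$, for $v\in\mathbb F$ and $s=(n,m)\in S$;
* (R2) $ke_v=(k+d)e_v$, for $v\in\mathbb F$, if $k<\infty$.

A *word* is a formal sum of generators. Two words are equal in $\mathcal M$ exactly when they are joined by a finite chain of *moves*. A move replaces an occurrence of one side of a relation by the other side.

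Since the tree is connected, every element of $\mathcal M$ is a summand of a multiple of $e_1$.

**Lemma 4.** *Every automorphism of $\mathcal M$ permutes the elements $e_v$.*

*Proof.* Each side of each relation has length at least $2$. So no move applies to the empty word or to a single generator. Hence the generators are distinct in $\mathcal M$, and they are exactly the nonzero elements that are not sums of two nonzero elements. Every automorphism therefore permutes them.

Let $y,z$ be distinct generators. If $\{y,z\}$ is not of the form $\{p_v,q_v\}$, no move applies to any word $ny+nz$. If it is of this form, then some word $ny+nz$ equals a different word in $\mathcal M$, because $S\ne\emptyset$. Automorphisms preserve this distinction, so they permute the pairs $\{p_v,q_v\}$. ∎

**Lemma 5.** *Suppose $ae_v=be_w$ in $\mathcal M$, with $a,b\in\mathbb N$. Then $a\mathrel\mu b$. If $v=w$, then $a\mathrel\beta b$.*

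*Proof.* By symmetry we may assume that either $a<k$ (Case 1) or $a,b\ge k$ (Case 2).

Root the tree at $v$. For $x\ne v$, let $x^-$ be the parent of $x$. Write the relation on the edge between them as $n_xe_{x^-}=m_xe_x$, so that $n_x\mathrel\mu m_x$.

Every word obtained from $ae_v$ by a chain of moves has the form $\sum_xc_xe_x$ with all $c_x\ge0$. For such a chain, let $j_x$ be the number of moves replacing $n_xe_{x^-}$ by $m_xe_x$, minus the number of reverse moves. Only finitely many $j_x$ are nonzero. Put $I_v=a$, and $I_x=j_xm_x$ for $x\ne v$. If only (R1) is used, then
$$c_x=I_x-\sum_{y:\,y^-=x}j_yn_y.\tag{3}$$
If (R2) is also used, (3) holds modulo $d$.

We claim that in Case 1 no chain starting at $ae_v$ can use (R2). Consider a chain using only (R1). If some $j_x$ is negative, choose such an $x$ farthest from the root. Then (3) gives $c_x<0$, which is impossible. So all $j_x\ge0$, and (3) gives
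$$c_x\le I_x,\qquad j_xn_x\le I_{x^-}.$$
By (2), $I_{x^-}<k$ therefore implies $I_x<k$. Starting from $I_v=a<k$, we get $c_x<k$ for every $x$. So no (R2) move applies to the resulting word. This proves the claim.

Now take a chain from $ae_v$ to $be_w$. Let $\equiv$ denote equality in Case 1 and congruence modulo $d$ in Case 2. In both cases (3) holds with $\equiv$, where $c_w=b$ and all other $c_x$ are zero. By (2), $j_xn_x\equiv0$ if and only if $j_xm_x\equiv0$.

Let $v=x_0,\dots,x_r=w$ be the path from $v$ to $w$. Every $x$ off this path satisfies $j_xm_x\equiv0$. Otherwise, choose a counterexample $x$ farthest from the root. Its children are also off the path, so (3) gives $0=c_x\equiv j_xm_x$, a contradiction.

If $r=0$, then (3) now gives $a\equiv b$. So $a\mathrel\beta b$, and $a\mathrel\mu b$ by (iii).

If $r>0$, write $j_i,n_i,m_i$ for the data at $x_i$. Along the path, (3) gives
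$$a\equiv j_1n_1,\qquad j_im_i\equiv j_{i+1}n_{i+1}\quad(1\le i<r),\qquad j_rm_r\equiv b.\tag{4}$$
In Case 1 these equalities force all $j_i$ to be positive. In Case 2, add multiples of $d$ to the $j_i$ so that all $j_i\ge k$; this preserves (4).

In either case, each relation in (4) is now an instance of $\beta$, and hence of $\mu$. By (ii), $j_in_i\mathrel\mu j_im_i$ for each $i$. Transitivity gives $a\mathrel\mu b$. ∎

### 5.2. The ring

We recall the construction of [AG]. A *finitely separated graph* $(Q,C)$ is a directed graph $Q$ together with, for each vertex $z$, a partition $C_z$ of the edges leaving $z$ into nonempty finite sets. Let $r(f)$ denote the terminal vertex of an edge $f$.

For a commutative ring $K$, take the path algebra over $K$ of $Q$ with a reverse edge $f^*$ adjoined for each edge $f$. The algebra $L_K(Q,C)$, which need not be unital, is its quotient by the relations
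$$f^*f'=\delta_{f,f'}\,r(f)\quad(f,f'\in Z),\qquad z=\sum_{f\in Z}ff^*,$$
for all vertices $z$ and all $Z\in C_z$. We use two results.

* If $K$ is a field, the monoid $\mathcal V(L_K(Q,C))$ of equivalence classes of idempotent matrices is presented by the vertices, subject to the relations $z=\sum_{f\in Z}r(f)$ for $Z\in C_z$ [AG, Theorem 4.3].
* The additive group of $L_{\mathbb Z}(Q,C)$ is free [AG, Corollary 2.8 and Remark 2.9].

Let $Q$ have the $p_v$ and $q_v$ as sinks, and one further vertex $z$ for each relation in (R1) and (R2). The vertex $z$ emits two sets of edges, which form $C_z$. The first has one edge to each generator on the left side of the relation, counted with multiplicity. The second does the same for the right side.

Let $K$ be a field or $\mathbb Z$, and write $L=L_K(Q,C)$. Left translation by $\mathbb F$ acts on $(Q,C)$, and hence on $L$. Each $e_v=p_v+q_v$ is an idempotent of $L$. Put
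$$R=e_1Le_1.$$
Translation shows that $e_vLe_v\cong R$ for every $v$.

*The required isomorphisms exist.* The defining relations give $zL\cong\bigoplus_{f\in Z}r(f)L$ as right modules, for each $Z\in C_z$. So for $s=(n,m)\in S$ we have $(e_1L)^n\cong(e_sL)^m$. Taking endomorphism rings gives
$$M_n(R)\cong M_m(e_sLe_s)\cong M_m(R).$$
If $k<\infty$, we likewise have $(e_1L)^k\cong(e_1L)^{k+d}$. Multiplying on the right by $e_1$ gives $R^k\cong R^{k+d}$. Thus $\mu\subseteq\operatorname{mt}(R)$ and $\beta\subseteq\operatorname{bt}(R)$.

*There are no others when $K$ is a field.* Eliminating the vertices $z$ from the presentation gives $\mathcal V(L)\cong\mathcal M$. Every element of $\mathcal M$ is a summand of a multiple of $e_1$, so $e_1$ is a full idempotent. Hence $\mathcal V(R)\cong\mathcal M$, with the free module of rank one corresponding to $e_1$.

If $R^a\cong R^b$, then $ae_1=be_1$ in $\mathcal M$, and Lemma 5 gives $a\mathrel\beta b$.

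Suppose $M_a(R)\cong M_b(R)$. By Morita equivalence, some automorphism of $\mathcal M$ sends $ae_1$ to $be_1$. By Lemma 4, $ae_v=be_1$ for some $v$. Lemma 5 gives $a\mathrel\mu b$.

*The case $K=\mathbb Z$.* Here $\mathbb Q\otimes R$ is the ring just constructed over $\mathbb Q$. Isomorphisms between free modules, and between matrix rings, survive tensoring with $\mathbb Q$. So again $\operatorname{bt}(R)=\beta$ and $\operatorname{mt}(R)=\mu$.

The additive group of $R$ is a subgroup of the countable free abelian group $L$, so it is countable and free. Lemma 2 gives a countable torsion-free abelian group $G$ with $\operatorname{End}(G)=R$. Then $\operatorname{End}(G^n)\cong M_n(R)$. Also $G^n\cong G^m$ if and only if there is an invertible $n\times m$ matrix over $R$, that is, if and only if $R^n\cong R^m$. ∎

## References

[AAP] G. Abrams, P. N. Ánh, E. Pardo, *Isomorphisms between Leavitt algebras and their matrix rings*, J. Reine Angew. Math. 624 (2008), 103–132.

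[AS] G. Abrams, C. Smith, *The matrix type of purely infinite simple Leavitt path algebras*, arXiv:0909.3325.

[AG] P. Ara, K. R. Goodearl, *Leavitt path algebras of separated graphs*, J. Reine Angew. Math. 669 (2012), 165–224; arXiv:1004.4979.

[Be] G. M. Bergman, *Coproducts and some universal ring constructions*, Trans. Amer. Math. Soc. 200 (1974), 33–88.

[Br] G. Braun, *Characterization of matrix types of ultramatricial algebras*, New York J. Math. 11 (2005), 21–33.

[Co] A. L. S. Corner, *Every countable reduced torsion-free ring is an endomorphism ring*, Proc. London Math. Soc. (3) 13 (1963), 687–710.

[EHS] E. G. Effros, D. E. Handelman, C.-L. Shen, *Dimension groups and their affine representations*, Amer. J. Math. 102 (1980), 385–407.

[El] G. A. Elliott, *On the classification of inductive limits of sequences of semisimple finite-dimensional algebras*, J. Algebra 38 (1976), 29–44.

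[Go] K. R. Goodearl, *Partially Ordered Abelian Groups with Interpolation*, Amer. Math. Soc., 1986.

[Le] W. G. Leavitt, *The module type of a ring*, Trans. Amer. Math. Soc. 103 (1962), 113–130.

[NW1] N. Nawata, Y. Watatani, *Fundamental group of simple C\*-algebras with unique trace*, arXiv:0904.1081.

[NW2] N. Nawata, Y. Watatani, *Fundamental group of simple C\*-algebras with unique trace II*, arXiv:0911.0238.
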